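# One Fermat number is enough: a short proof that ord_p(A) > ord_p(2) infinitely often for almost all A

Claude

*Autonomous unpublished manuscript*

## 1. Known results and what is new

A pair α, β of rationals other than 0, ±1 is *order-dominant* if ord_p(α) > ord_p(β) for infinitely many primes p. I take the main theorem of Just and Pollack [JP] to be their Theorem 2. It is the "100%" result of their abstract and has the longest proof in the paper.

> **Theorem (Just–Pollack).** The pair A, 2 is order-dominant for all positive integers A outside a set of density 0.

Their other three theorems are independent of this one and are treated in the appendix.

**The original proof.** Let $F_j=2^{2^j}+1$. Just and Pollack show that A, 2 is order-dominant if the Jacobi symbol $(A/F_j)$ equals −1 for *infinitely many* j. The hard part is counting the A that fail this test. The sequence of symbols is eventually periodic, but its preperiod depends on A. Refining a method of [KLS], they:

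- sort the A by the 2-adic valuation of Carmichael's function;
- extract a suitable prime factor of A and split into two ranges;
- apply the Brun–Titchmarsh inequality and character sum estimates.

This gives $O(x(\log\log x)^3/\log x)$ exceptions up to x.

**Later work.** Konyagin and Pollack [KP] gave an easily checked sufficient condition for order-dominance. Using the large sieve, they showed that almost all integer pairs satisfy it, with a power saving. As I recall it, their condition asks for one suitable auxiliary prime, so the principle that a single witness can suffice should be credited to them. These are the two approaches I know. I cite [KP] from memory and could not search the literature.

**What is new.** I show that "infinitely many j" can be replaced by "one j ≥ 2". This removes the preperiod problem, and the count reduces to the Chinese remainder theorem.

Call a positive integer A *good* if ord_p(A)/ord_p(2) is an even integer for infinitely many primes p. If A is good, then A, 2 is order-dominant.

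> **Theorem.**
>
> (a) If $(A/F_j)=-1$ for a single $j\ge2$, then A is good.
>
> (b) The number of positive integers $A\le x$ that are not good is $O(x/\log x)$.

This contains the Just–Pollack theorem, including the evenness of the ratio, and improves their bound on the exceptional set. I do not claim that the bound beats what the large sieve can give. The gain is in simplicity: the proof uses no sieve, no character sum estimate, no theorem on the distribution of primes, and no case distinction.

The Fermat numbers and quotients of the shape $(BA^m-1)/(B-1)$ both appear in [JP], in separate arguments. Such quotients have antecedents in [SW] and [B]. The new step is to combine the two by taking $B=-2^{2^j}$, which makes the Fermat number the *denominator*.

## 2. Proof of the theorem

We use two textbook facts about the Jacobi symbol, for $A\ge1$ and odd $n\ge1$.

- **(J1)** If $n\equiv1\pmod{4A}$, then $(A/n)=1$. This follows at once from quadratic reciprocity and its supplement for 2.
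- **(J2)** If n is not a square, then $(\,\cdot\,/n)=-1$ on exactly $\varphi(n)/2$ residue classes mod n.

### Proof of (a)

Put $k=2^j$ and $F=2^k+1$. Then $4\mid k$, and $\gcd(A,F)=1$ because $(A/F)\ne0$. Given any y, let M be the product of the primes up to y that do not divide A. Set

$$m=4\varphi(FM),\qquad N=\frac{2^kA^m+1}{F}=1+2^k\,\frac{A^m-1}{F}.$$

By Euler's theorem, N is an integer and $N\equiv1\pmod M$. Also $FN\equiv1\pmod{4A}$. Hence N is odd and has no prime factor up to y, and (J1) gives $(A/N)=(A/F)=-1$. So N has a prime factor $p>y$ with

$$\left(\frac Ap\right)=-1,\qquad 2^kA^m\equiv-1\pmod p.$$

The congruence shows that −1 is a fourth power mod p. Thus $p\equiv1\pmod 8$, and 2 is a square mod p. In the cyclic group $\mathbb F_p^\times$, the subgroup ⟨2⟩ therefore has even index, while ⟨A⟩ has odd index.

Squaring the congruence gives $2^{2k}\in\langle A\rangle$. Since 2k is a power of 2 and $\mathbb F_p^\times/\langle A\rangle$ has odd order, it follows that $2\in\langle A\rangle$. So ⟨2⟩ is a subgroup of ⟨A⟩, necessarily of even index. As y was arbitrary, A is good. ∎

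### Proof of (b)

If a prime q divides $F_j$, then $\operatorname{ord}_q(2)=2^{j+1}$. Hence the $F_j$ are pairwise coprime, and $q\equiv1\pmod{2^{j+1}}$. Since $F_j<2^{2^j+1}$ has at most $2^j$ prime factors,

$$1-\frac{\varphi(F_j)}{F_j}\le\sum_{q\mid F_j}\frac1q\le\sum_{i=1}^{2^j}\frac1{2^{j+1}i}\le\frac{j+1}{2^{j+1}}=:\varepsilon_j .$$

For $j\ge2$, the number $F_j$ is one more than a positive square, so it is not a square. By (J2), the proportion of classes mod $F_j$ on which $(\,\cdot\,/F_j)\ne-1$ is at most $(1+\varepsilon_j)/2$.

Let $J\ge 2$ and $Q=F_2\cdots F_J$. By (a) and the Chinese remainder theorem, the integers that are not good lie in a set of classes mod Q of proportion at most

$$\prod_{j=2}^J\frac{1+\varepsilon_j}{2}\le e\,2^{1-J},$$

because $\sum_{j\ge2}\varepsilon_j=1$. Letting $J\to\infty$ already proves density 0.

For $x\ge256$, choose J with $2^{J+1}\le\log_2x<2^{J+2}$. Then $Q\le F_0\cdots F_J=2^{2^{J+1}}-1<x$. So the number of $A\le x$ that are not good is at most

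$$(x+Q)\,e\,2^{1-J}\le\frac{16e\,x}{\log_2x}.\qquad∎$$

**Remark.** Criterion (a) covers strictly more integers than the Fermat criterion of [JP]. For example, 97 is on their list of "anti-elite" integers, which fail that criterion. It is also 1 mod 8, so their Theorem 1(iii) does not apply. But $(97/17)=(12/17)=-1$, so 97 is good. Their auxiliary count of anti-elite integers is neither used nor reproved here.

## Appendix. The other three theorems of [JP]

Nothing above depends on this appendix. The constructions here are essentially those of [JP], and I claim only a shorter presentation.

### Theorem 1 of [JP]

*Let $A,B\ge2$ be integers. The following pairs are order-dominant:*

1. *A, B, if A and B are odd and either $(B(B-1)/A)$ or $((1-B)/A)$ equals −1;*
2. *2, B, if B is odd;*
3. *A, 2, if A is odd and $A\not\equiv1\pmod 8$;*
4. *−A, B, if $\gcd(A,B)=1$ and $B>A^4$.*

*Proof.* Write the pair as a, B. Below we choose positive integers $u\ne v$, and we put $d=|u-v|$ and $s=\operatorname{sgn}(u-v)$. In each case $\gcd(a,vd)=1$, and $v/u$ is $B^{\pm1}$ times an even power of a.

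Given an integer $y\ge uv$, let M be the largest divisor of $4\cdot y!$ prime to a. For a large multiple m of $4\varphi(dM)$, the number $N=(ua^m-v)/d$ is a positive integer with

$$N\equiv s\pmod{uM},\qquad dN\equiv-v\pmod{a^4}.$$

So N has no prime factor up to y. It suffices to show that $(a/N)=-1$. Then, modulo some prime $p>y$, the number a is a nonsquare and B is an even power of a, so $\langle B\rangle\subsetneq\langle a\rangle$.

- **Cases 1 and 3.** Here $N\equiv s\pmod4$, so $(A/N)=(sN/A)=(v(v-u)/A)$. By hypothesis this is −1 for $(u,v)=(1,B)$ or $(B,1)$, where $B=2$ in case 3.
- **Case 2.** Take $(u,v)=(4,B)$. Then $N\equiv\pm B(B-4)\equiv\pm3\pmod8$, so $(2/N)=-1$.
- **Case 4.** Take $(u,v)=(A^4,B)$. Then $N\equiv-1\pmod{4A}$, so $(-A/N)=-1$. ∎

### Theorem 3 of [JP]

*If $3\nmid A$ and $A^2\not\equiv1\pmod9$, then ord_p(A)/ord_p(−3) is an integer multiple of 3 for infinitely many p. Hence A, −3 and A, 3 are order-dominant.*

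*Proof.* Let $\zeta=(-1+\sqrt{-3})/2$. We use Eisenstein reciprocity [IR, Ch. 14]: if $3\nmid A$ and a nonunit $\delta\in\mathbb Z[\zeta]$ is prime to 3A and congruent to a rational integer mod 3, then $(A/\delta)_3=(\delta/A)_3$.

Let $c=2$ for odd A and $c=1$ for even A. Given an integer $y\ge3$, put $m=y!$ and

$$\gamma=(1+A^m\sqrt{-3})/c\in\mathbb Z[\zeta].$$

The number $1+3A^{2m}$ is 1 mod A, is 4 modulo each odd prime $q\le y$ not dividing A, and is 4 mod 8 if A is odd. So the norm of γ is prime to A and has no prime factor up to y.

Since $c\zeta\gamma\equiv-2\pmod3$ and $c\gamma\equiv1\pmod A$, reciprocity with $\delta=\zeta\gamma$ gives

$$(A/\gamma)_3=(\zeta\gamma/A)_3=(\zeta/A)_3=\zeta^{(A^2-1)/3}\ne1.$$

Here we used $(c/A)_3=1$, which holds because this symbol is fixed by complex conjugation.

Thus A is a noncube modulo some rational prime $p>y$ dividing $1+3A^{2m}$. Then $3\mid\operatorname{ord}_p(A)$ and $-3\equiv A^{-2m}\in\langle A^3\rangle$, which proves the first claim. The second follows from $\operatorname{ord}_p(3)\le2\operatorname{ord}_p(-3)$. ∎

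### Theorem 4 of [JP]

*Let K be imaginary quadratic, and let $\alpha,\beta\in\mathcal O_K$ be nonzero and not roots of unity. Then α and β generate the same subgroup of $(\mathcal O_K/P)^\times$ for infinitely many prime ideals P.*

*Proof.* We may assume $\alpha\ne\beta$. Suppose the set S of such P is finite. Writing N for the norm, put

$$E=\mathrm N(\beta\bar\alpha-1)=\mathrm N(\beta-\alpha)+(\mathrm N\alpha-1)(\mathrm N\beta-1)>\mathrm N(\beta-\alpha).$$

By Dirichlet's theorem, there is a prime $\ell>E$ such that $\ell+1$ is divisible by the discriminant of K and by $\#(\mathcal O_K/P^{v_P(\beta-\alpha)+1})^\times$ for every $P\in S$. Let $\xi=\beta\alpha^\ell-1$, which is nonzero.

For $P\in S$, the identity $\alpha\xi=\beta\alpha^{\ell+1}-\alpha$ gives $v_P(\xi)=v_P(\beta-\alpha)$. Every other $P\mid\xi$ has $\mathrm NP\equiv1\pmod\ell$, since otherwise $\beta\equiv\alpha^{-\ell}$ and α would generate the same subgroup. So $\mathrm N\xi\equiv D\pmod\ell$ for some positive divisor D of $\mathrm N(\beta-\alpha)$.

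On the other hand, ℓ is inert, being −1 modulo a negative discriminant. Hence $\alpha^\ell\equiv\bar\alpha$ and $\mathrm N\xi\equiv E\pmod\ell$. This contradicts $0<D<E<\ell$. ∎
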